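\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\diamond$}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Approximation Thresholds of Minimum Cost Homomorphisms to Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the minimum cost homomorphism problem MinHOM($H$), we are given a
graph $G$ and a cost for sending each vertex of $G$ to each vertex of
a fixed graph $H$, and we look for a cheapest homomorphism of $G$ to
$H$. The graphs $H$ that allow a constant approximation ratio are
known, but the general bounds on the best ratio in the NP-hard cases
were $1.199$ and $|V(H)|$. Assuming the Unique Games Conjecture and
P$\neq$NP, we determine this ratio to within an additive error of $1$
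for every graph $H$, with or without loops. When it is finite, it lies
between $w(H)-1$ and $w(H)+1$, where $w(H)$ is the largest number of
pairwise incomparable sets $N(u)\cap N(z)$ with a common vertex $z$.
We find the ratio exactly for reflexive graphs, for trees, and for
semicomplete bipartite digraphs with nested out-neighborhoods. We also
characterize the classes of graphs that allow a ratio independent of
$H$, which answers for graphs a question of Rafiey, Rafiey and Santos.
Our algorithm uses only minimum cuts. Its analysis rests on a new
notion, the depth of a model of $H$.
\end{abstract}

\section{Introduction}\label{introsec}

\noindent{\bf Motivation.} Graphs in this paper are finite and may
have loops. The minimum cost homomorphism problem originates in work
of Gutin, Rafiey, Yeo and Tso on repair logistics \cite{GRYT}. Its
exact complexity is settled. Dichotomies were obtained for graphs
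\cite{GHRY}, for semicomplete bipartite digraphs \cite{GRY}, for all
digraphs \cite{HR} and for all relational structures \cite{Tak}. Most
targets give an NP-hard problem, so one wants to know, for each
target, how close to the optimum an efficient algorithm can get.

Work on this question has concentrated on whether some constant ratio
is possible \cite{MR,HMNR12,RRS,DHL,KZ,HMNR}. For graphs, Hell,
Mastrolilli, Nevisi and Rafiey \cite{HMNR} give a full answer. Their
algorithm has ratio $|V(H)|$, and their lower bound for the NP-hard
cases is $1.199$. Rafiey, Rafiey and Santos \cite{RRS} asked for a
classification of the targets that allow a ratio independent of
$|V(H)|$.

We show that, for graphs, the best ratio is given up to $\pm1$ by one
easily computed parameter. Moreover, such a ratio is achieved by a
reduction to minimum cut, the method that \cite{GRY} uses for the
polynomial cases.

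\medskip\noindent{\bf Minimum cost homomorphisms.} A {\em
homomorphism} of a graph (digraph) $G$ to a graph (digraph) $H$ is a
map $f:V(G)\to V(H)$ that takes edges to edges (arcs to arcs). An
instance of MinHOM($H$) consists of $G$ and nonnegative rational costs
$c_u(x)$, for $x\in V(G)$ and $u\in V(H)$. The task is to minimize
$\sum_x c_{f(x)}(x)$ over all homomorphisms $f$. An {\em
$\alpha$-approximation algorithm} runs in polynomial time and,
whenever a homomorphism exists, returns one of cost at most $\alpha$
times the minimum. The {\em threshold} $\rho(H)$ is the infimum of all
$\alpha\ge1$ for which there is such an algorithm. If there is none,
then $\rho(H)=\infty$.

It is convenient to allow the cost $\infty$, and to consider only
homomorphisms of finite cost. This does not change $\rho(H)$, because
before running an $\alpha$-approximation algorithm we may replace
$\infty$ by a number exceeding $\alpha$ times the sum of all finite
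costs.

Our lower bounds assume P$\neq$NP and the Unique Games Conjecture
(UGC) of Khot \cite{Khot}. A proof of the UGC has been announced
\cite{UG}, but we keep it as an explicit assumption. Our upper bounds
are unconditional.

\medskip\noindent{\bf Min ordering.} In a connected bipartite graph or
digraph, call two vertices {\em parallel} if they are in the same
partite set, and {\em opposite} otherwise. In a connected
non-bipartite graph, we regard any two vertices, distinct or not, as
both parallel and opposite. This convention lets us treat all graphs
together.

A linear ordering of the vertices of a connected graph $H$ is a {\em
Min ordering} if, for all edges $uv$ and $u'v'$ with $u,u'$ parallel,
$\min\{u,u'\}$ is adjacent to $\min\{v,v'\}$. It is a {\em Min-Max
ordering} if the two maxima are always adjacent as well. A graph is
{\em min-orderable} if each of its components has a Min ordering. The
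following two theorems describe the extreme cases of our problem.

\begin{theorem}\label{exact}\cite{GHRY}
If every component of a graph $H$ has a Min-Max ordering, then
MinHOM($H$) can be solved in polynomial time. Otherwise it is NP-hard.
\end{theorem}

\begin{theorem}\label{const}\cite{HMNR}
Assume P$\neq$NP and the UGC, and let $H$ be a connected graph. If $H$
has a Min ordering, then $\rho(H)\le|V(H)|$. Otherwise
$\rho(H)=\infty$.
\end{theorem}

We use only the second half of Theorem \ref{const}, which builds on
the list homomorphism dichotomy of Feder, Hell and Huang \cite{FHH}.

\medskip\noindent{\bf Additional terminology and notation.} We write
$N(u)$ for the set of neighbors of $u$, so $u\in N(u)$ exactly when
$u$ has a loop. In a digraph, $N^+(u)$ and $N^-(u)$ are the sets of
out-neighbors and in-neighbors of $u$, and $u\to v$ means that $uv$ is
an arc. A graph is {\em reflexive} if every vertex has a loop. Trees
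and bipartite graphs have no loops. The bipartite graph $H\times K_2$
has vertex set $V(H)\times\{0,1\}$, with $(u,0)$ adjacent to $(v,1)$
if and only if $uv\in E(H)$. We put $[k]=\{1,\ldots,k\}$.

\medskip\noindent{\bf Local width.} The {\em trace} of a vertex $u$ on
a vertex $z$ is the set $N(u)\cap N(z)$. Two sets are {\em
incomparable} if neither contains the other.

\begin{definition}
The {\em local width} $w(H)$ of a graph $H$ is the largest $k$ for
which there are vertices $z,p_1,\ldots,p_k$ such that the traces of
$p_1,\ldots,p_k$ on $z$ are pairwise incomparable.
\end{definition}

Thus $w(H)$ is a local form of the Dilworth number. It can be computed
in polynomial time, by finding a maximum antichain for each $z$.
Incomparable neighborhoods are also known to govern the running time
of list homomorphism algorithms on inputs of bounded treewidth
\cite{EMR}.

\medskip\noindent{\bf Models and their depth.}

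\begin{definition}\label{def}
A {\em model} of a connected graph $H$ is a pair of functions
$l,r:V(H)\to\mathbb R$ such that, for all opposite vertices $u,v$,
$$uv\in E(H)\iff l(u)\le r(v)\ \mbox{ and }\ l(v)\le r(u).$$
For a connected bipartite digraph, the condition on opposite vertices
is instead that $u\to v$ if and only if $l(u)\le r(v)$.

A {\em nest of size $d\ge0$} in a model is a sequence
$z,p_1,\ldots,p_d$ of parallel vertices with
$$l(z)<l(p_1)<\cdots<l(p_d)\quad\mbox{and}\quad
r(p_1)<\cdots<r(p_d)<r(z).$$
The {\em depth} of the model is one more than the largest size of a
nest.
\end{definition}

We do not require $l(u)\le r(u)$. Models of graphs are not new. They
are the signed-interval and two-directional orthogonal ray
representations, whose equivalence with Min orderings can be found in
\cite{HHMR}. What we add is the depth and its relation to
approximation.

\medskip\noindent{\bf Main result and paper organization.}

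\begin{theorem}\label{mainth}
Let $H$ be a graph. If $H$ is min-orderable, then MinHOM($H$) has a
$(w(H)+1)$-approximation algorithm.

Assume P$\neq$NP and the UGC. Then the following assertions hold.

(i) If $H$ is not min-orderable, then $\rho(H)=\infty$.

(ii) If $H$ is min-orderable, then $w(H)-1\le\rho(H)\le w(H)+1$.

(iii) If $H$ is min-orderable and each of its components is reflexive
or a tree, then $\rho(H)=\max\{1,w(H)-1\}$, and this ratio is
attained.
\end{theorem}

Part (i) is known: it follows from Theorem \ref{const}, as infinite
costs can confine a homomorphism to one component of $H$. The rest
follows from Corollaries \ref{corP} and \ref{corNP}.

Both bounds in (ii) occur. For the lower bound, this is (iii). For the
upper bound, let $H$ be an edge with a loop at one end. Then $w(H)=1$,
and MinHOM($H$) includes the vertex cover problem, so $\rho(H)=2$ by
\cite{KR}. By (iii), the reflexive star on $h\ge3$ vertices has
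threshold exactly $h-2$. Hence, as a function of $|V(H)|$ alone, the
ratio in Theorem \ref{const} cannot be lowered by more than $2$.

Section \ref{modsec} studies models and gives the algorithm. In
Section \ref{psec} we construct models of small depth, and in Section
\ref{npsec} we prove the lower bound. Section \ref{classsec} gives a
dichotomy for classes of graphs. Section \ref{sbdsec} treats
semicomplete bipartite digraphs, and Section \ref{frsec} lists what
remains open.

\section{Properties of Models}\label{modsec}

\begin{lemma}\label{basic}
Let $(l,r)$ be a model of a connected graph $H$.
\begin{description}
\item[(a)] If $u,u'$ are parallel, $l(u')\le l(u)$ and $r(u)\le
r(u')$, then $N(u)\subseteq N(u')$.
\item[(b)] Parallel vertices with pairwise incomparable neighborhoods
can be numbered $p_1,\ldots,p_k$ so that both $l(p_i)$ and $r(p_i)$
strictly increase with $i$. For each vertex $q$ opposite to them, the
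set $I(q)=\{i:\ qp_i\in E(H)\}$ then consists of consecutive integers.
\end{description}
\end{lemma}
\pf Part (a) is immediate from Definition \ref{def}. By (a), parallel
vertices with incomparable neighborhoods differ in both $l$ and $r$,
and in the same direction. This gives the numbering. The inequality
$l(p_i)\le r(q)$ holds on an initial segment of $[k]$, and $l(q)\le
r(p_i)$ holds on a final segment. The set $I(q)$ is their
intersection. \qed

\medskip

The network in the next proof encodes integers by chains of nodes, as
in \cite{GRY}. The difference is that each input vertex has two
chains, one for $l$ and one for $r$, and the two values need not come
from the same vertex of $H$. A related doubling of variables is used
by Hochbaum, Megiddo, Naor and Tamir \cite{HMNT}. The main point is to
charge for the two values in a way that a cut can express and that
overestimates costs by at most the depth.

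\begin{theorem}\label{cut}
Let $H$ be a connected graph, or a connected bipartite digraph, with a
model of depth $\delta$. Then MinHOM($H$) has a $\delta$-approximation
algorithm. It computes at most two minimum cuts for each component of
the input $G$. Given the model, its running time is polynomial in the
sizes of both the instance and $H$.
\end{theorem}
\pf We may assume that $G$ is connected. If $H$ is bipartite, then $G$
must be bipartite, and there are two ways of matching the partite sets
of $G$ with those of $H$. We try both and keep the better result. In
each trial we give cost $\infty$ to all assignments that violate the
matching. If $G$ is a graph, we replace each edge by two opposite
arcs. Now a map $f:V(G)\to V(H)$ of finite cost is a homomorphism if
and only if
\begin{equation}\label{hom}
l(f(x))\le r(f(y))\quad\mbox{for every arc $xy$ of $G$.}
\end{equation}
Also, for each $x$, the vertices $u$ with $c_u(x)<\infty$ are
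parallel. Only the relative order of the values of $l$ and $r$
matters, so we may assume that they lie in $[m]$, where $m=2|V(H)|$.

A {\em frame} is a pair $(a,b)\in[m]^2$. A vertex $u$ of $H$ {\em
fits} it if $l(u)\le a$ and $r(u)\ge b$. A family of frames
$(a_x,b_x)$, $x\in V(G)$, is {\em consistent} if $a_x\le b_y$ for
every arc $xy$. If the family is consistent and each $f(x)$ fits
$(a_x,b_x)$, then $f$ satisfies (\ref{hom}). Conversely, if $f$
satisfies (\ref{hom}), then the frames $(l(f(x)),r(f(x)))$ are
consistent.

Let $S$ be a set of parallel vertices of $H$, possibly empty. From the
set of pairs $(l(u),r(u))$, $u\in S$, delete each pair $(a,b)$ for
which the set has a different pair $(a',b')$ with $a'\le a$ and $b'\ge
b$. The remaining pairs can be written as
$(l_1,r_1),\ldots,(l_k,r_k)$, with $l_1<\cdots<l_k$ and
$r_1<\cdots<r_k$. Put $r_0=0$ and $l_{k+1}=m+1$. The {\em corners} of
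$S$ are the pairs $(l_{i+1},r_i)$, $0\le i\le k$. The corner
$(l_{i+1},r_i)$ {\em blocks} a frame $(a,b)$ if $a<l_{i+1}$ and
$b>r_i$. We need two claims.

\begin{description}
\item[(A)] No vertex of $S$ fits $(a,b)$ if and only if some corner of
$S$ blocks $(a,b)$.

{\em Proof of (A):} Some vertex of $S$ fits $(a,b)$ exactly when
$l_j\le a$ and $r_j\ge b$ for some $j\in[k]$. If $(l_{i+1},r_i)$
blocks $(a,b)$, then $r_j<b$ for $j\le i$ and $l_j>a$ for $j>i$, so no
vertex fits. Conversely, suppose that no vertex fits, and let $i$ be
the number of $j\in[k]$ with $l_j\le a$. Then $a<l_{i+1}$. Also
$b>r_i$, either because $i=0$ or because $l_i\le a$.

\item[(B)] If $z$ is parallel to the vertices of $S$, then at most
$\delta$ corners of $S$ block $(l(z),r(z))$.

{\em Proof of (B):} Suppose that some corner does, and let $i$ and $j$
be the least and the greatest index of such a corner. Then
$l(z)<l_{i+1}$ and $r_j<r(z)$. Hence $z$, followed by vertices of $S$
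with the pairs $(l_{i+1},r_{i+1}),\ldots,(l_j,r_j)$, is a nest of size
$j-i$. So the number of blocking corners is at most $j-i+1\le\delta$.
\end{description}

For $x\in V(G)$ and real $\theta\ge0$, let $S_x(\theta)=\{u:\
c_u(x)\le\theta\}$. Define
$$\Phi_x(a,b)=\int_0^\infty \bigl|\{\mbox{corners of $S_x(\theta)$
that block $(a,b)$}\}\bigr|\,d\theta.$$
Let $F_x(a,b)$ be the least cost $c_u(x)$ of a vertex $u$ that fits
$(a,b)$, or $\infty$ if no vertex fits. By (A), the integrand is at
least $1$ for $\theta<F_x(a,b)$. Therefore
\begin{equation}\label{low}
F_x(a,b)\le\Phi_x(a,b).
\end{equation}
Now let $c_z(x)<\infty$ and $(a,b)=(l(z),r(z))$. Since $z$ fits this
frame, (A) shows that the integrand is zero for $\theta\ge c_z(x)$. By
(B), it is at most $\delta$ for all other $\theta$. Therefore
\begin{equation}\label{up}
\Phi_x(l(z),r(z))\le\delta\,c_z(x).
\end{equation}

We minimize $\sum_x\Phi_x(a_x,b_x)$ over consistent families by means
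of a network $\cal L$ with source $s$ and sink $t$. It has nodes
$A(x,i)$ and $B(x,i)$ for $x\in V(G)$ and $i\in[m+1]$. We identify all
$A(x,1)$ and $B(x,1)$ with $s$, and all $A(x,m+1)$ and $B(x,m+1)$ with
$t$. There are three kinds of arcs.
\begin{itemize}
\item For each $x$ and $i\in[m]$, arcs from $A(x,i+1)$ to $A(x,i)$ and
from $B(x,i+1)$ to $B(x,i)$, of weight $\infty$.
\item For each arc $xy$ of $G$ and $i\in[m]$, an arc from $A(x,i)$ to
$B(y,i)$, of weight $\infty$.
\item For each $x$, and each pair $(\lambda,\mu)$ that is a corner of
some $S_x(\theta)$, an arc from $B(x,\mu+1)$ to $A(x,\lambda)$. Its
weight is the measure of the set of $\theta$ for which $(\lambda,\mu)$
is a corner of $S_x(\theta)$.
\end{itemize}
The set $S_x(\theta)$ changes only when $\theta$ passes one of the
costs $c_u(x)$. So $\cal L$ can be built in polynomial time, and each
weight is rational or $\infty$.

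With a family of frames, associate the cut whose source side consists
of the nodes $A(x,i)$ with $i\le a_x$ and the nodes $B(x,i)$ with
$i\le b_x$. In this way we get exactly the cuts in which no arc of the
first kind leaves the source side. No arc of the second kind leaves it
if and only if the family is consistent. The arc from $B(x,\mu+1)$ to
$A(x,\lambda)$ leaves it if and only if $b_x>\mu$ and $a_x<\lambda$,
that is, if and only if $(\lambda,\mu)$ blocks $(a_x,b_x)$. Thus every
cut of finite weight comes from a consistent family, and the cut of a
consistent family has weight $\sum_x\Phi_x(a_x,b_x)$.

Suppose that a cheapest homomorphism $f^*$ has finite cost $C$. By
(\ref{up}), the frames $(l(f^*(x)),r(f^*(x)))$ give a cut of weight at
most $\delta C$. Compute a minimum cut, let $(a_x,b_x)$ be its frames,
and let $f(x)$ be a cheapest vertex for $x$ that fits $(a_x,b_x)$. By
(\ref{low}), these vertices exist and $f$ costs at most $\delta C$.
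The frames are consistent, so $f$ is a homomorphism. \qed

\section{Approximable Cases}\label{psec}

In an arbitrary model, the vertices of a nest need not have
incomparable neighborhoods. We avoid this by removing all slack from
the model. Call a model of a graph {\em tight} if every vertex $u$
satisfies
$$l(u)=\min_{v\in N(u)}r(v)\quad\mbox{and}\quad r(u)=\max_{v\in
N(u)}l(v).$$

\begin{lemma}\label{tight}
A connected graph with at least one edge and with a Min ordering has a
tight model.
\end{lemma}
\pf Name the vertices $1,2,\ldots$ in the Min ordering, and put
$l_0(u)=u$ and $r_0(u)=\max N(u)$. Every edge $uv$ satisfies
$l_0(u)\le r_0(v)$ and $l_0(v)\le r_0(u)$. Conversely, let opposite
vertices $u,v$ satisfy these inequalities. Then there are edges $uv'$
and $u'v$ with $v'\ge v$ and $u'\ge u$. The vertices $u,u'$ are
parallel, so $uv$ is an edge. Hence $(l_0,r_0)$ is a model.

Now put $l(u)=\min_{v\in N(u)}r_0(v)$, and then $r(u)=\max_{v\in
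N(u)}l(v)$. We have $l\ge l_0$. We also have $r\le r_0$, since
$l(v)\le r_0(u)$ for $v\in N(u)$. So opposite non-adjacent vertices
still violate one of the two inequalities, while adjacent vertices
satisfy both by the definition of $r$. Thus $(l,r)$ is a model. It is
tight because
$$l(u)\le\min_{v\in N(u)}r(v)\le\min_{v\in N(u)}r_0(v)=l(u).$$
\qed

\medskip

For a Min-Max ordering, $r_0$ is nondecreasing on parallel vertices,
so $(l_0,r_0)$ has depth $1$. Thus Theorem \ref{cut} includes the
algorithmic half of Theorem \ref{exact}.

\begin{theorem}\label{general}
Every tight model of a connected graph $H$ has depth at most $w(H)+1$.
If $H$ is reflexive, the depth is at most $\max\{1,w(H)-1\}$.
\end{theorem}
\pf Let $z,p_1,\ldots,p_d$ be a largest nest. We may assume $d\ge1$.
By Lemma \ref{basic}(a), $N(p_i)\subseteq N(z)$, so the trace of $p_i$
on $z$ is $N(p_i)$. Let $i<j$. By tightness, $p_i$ has a neighbor $v$
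with $r(v)=l(p_i)<l(p_j)$, and so $v\notin N(p_j)$. Likewise, $p_j$
has a neighbor $v'$ with $l(v')=r(p_j)>r(p_i)$, and so $v'\notin
N(p_i)$. Hence the $d$ traces are pairwise incomparable, and $d+1\le
w(H)+1$.

Suppose that $H$ is reflexive. Then $l(u)\le r(u)$ for all $u$, and
$p_i\in N(p_i)\subseteq N(z)$ for $i\in[d]$. By tightness, $z$ has
neighbors $p_0$ and $p_{d+1}$ with $r(p_0)=l(z)$ and
$l(p_{d+1})=r(z)$. For every $i\in[d]$ we get
$$r(p_0)<l(p_i)\le r(p_i)<l(p_{d+1}).$$
So $p_0$ and $p_{d+1}$ are adjacent neither to each other nor to any
$p_i$, $i\in[d]$. Two non-adjacent vertices of $N(z)$ have
incomparable traces on $z$, as each lies in its own trace and not in
the other. Thus $p_0,\ldots,p_{d+1}$ have pairwise incomparable traces
on $z$, and $d+1\le w(H)-1$. \qed

\medskip

For trees we use an explicit model.

\begin{theorem}\label{tree}
A tree $H$ with a Min ordering has a model of depth at most
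$\max\{1,w(H)-1\}$.
\end{theorem}
\pf The case of one vertex is trivial. Let $P=s_0s_1\ldots s_n$ be a
longest path. We first show that every vertex is within distance two
of $P$. Otherwise, as $P$ is longest, $H$ contains three paths
$zq_ip_iv_i$, $i\in[3]$, which share only $z$. Take any model of $H$,
and number $p_1,p_2,p_3$ as in Lemma \ref{basic}(b). We have
$l(q_1)\le r(p_1)<r(p_2)$, and $q_1$ is not adjacent to $p_2$. Hence
$l(p_2)>r(q_1)\ge l(z)$. In the same way, $q_3$ gives $r(p_2)<r(z)$.
By Lemma \ref{basic}(a), $v_2$ is adjacent to $z$, a contradiction.

Put $l(s_i)=i$ and $r(s_i)=i+1$. For the neighbors $q$ of $s_i$
outside $P$, choose distinct numbers $t_q$ with $i<t_q<i+1$. Set
$l=r=t_q$ on $q$ and on all neighbors of $q$ other than $s_i$. Two
opposite vertices are now adjacent exactly when their intervals
$[l,r]$ meet, so this is a model.

In a nest $z,p_1,\ldots,p_d$ with $d\ge1$, we must have $z=s_i$ for
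some $i$. The vertices $p_j$ are at distance two from $P$, and they
are joined to $s_i$ through distinct neighbors of $s_i$. Since $P$ is
longest, $2\le i\le n-2$. The traces of
$s_{i-2},p_1,\ldots,p_d,s_{i+2}$ on $z$ are distinct singletons. Hence
$d+1\le w(H)-1$. \qed

\medskip

Each component of the input is mapped into one component of $H$, and
we can try all of them. So Theorem \ref{cut} and the results of this
section give the following.

\begin{corollary}\label{corP}
If $H$ is min-orderable, then MinHOM($H$) has a
$(w(H)+1)$-approximation algorithm. If, in addition, each component of
$H$ is reflexive or a tree, then it has a
$\max\{1,w(H)-1\}$-approximation algorithm.
\end{corollary}

\section{Hardness of Approximation}\label{npsec}

In the problem {\em hypergraph labeling with $k$ colors}, we are given
a hypergraph $(X,{\cal E})$ and a nonempty list $L(x)\subseteq[k]$ for
each $x\in X$. We must color each vertex from its list so as to
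minimize the number of hyperedges that are not monochromatic.
Mirzakhani and Vondr\'ak obtained the following theorem by proving a
variant of Sperner's lemma conjectured by Ene and Vondr\'ak \cite{EV}.

\begin{theorem}\label{MVth}\cite{MV}
Assume the UGC. For all $k\ge3$ and $\varepsilon>0$, it is NP-hard to
approximate hypergraph labeling with $k$ colors within
$k-1-\varepsilon$.
\end{theorem}

We show that any $k$ incomparable traces in a min-orderable graph
simulate this problem without loss, however the traces overlap.

\begin{lemma}\label{sep}
Let $H$ be min-orderable, and let $2\le k\le w(H)$. There are distinct
vertices $z,p_1,\ldots,p_k$ with the following properties, where
$I(q)=\{i:\ qp_i\in E(H)\}$.
\begin{description}
\item[(a)] For each $q\in N(z)$, the set $I(q)$ consists of
consecutive integers.
\item[(b)] For each $j\in[k]$, there are $\alpha_j,\beta_j\in N(z)$
with $\max I(\alpha_j)=j$ and $\min I(\beta_j)=j$.
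\end{description}
\end{lemma}
\pf Take $p_1,\ldots,p_k$ with pairwise incomparable traces on a
vertex $z$. As $k\ge2$, no trace is empty or equal to $N(z)$. So each
$p_i$ differs from $z$, lies in the component of $z$, and is parallel
to $z$. This component has a model by Lemma \ref{tight}. The
neighborhoods of the $p_i$ are pairwise incomparable, so we can number
them as in Lemma \ref{basic}(b). This gives (a).

For $j<k$, choose $\alpha_j$ in the trace of $p_j$ but not in that of
$p_{j+1}$. By (a), $\max I(\alpha_j)=j$. Let $\alpha_k$ be any vertex
in the trace of $p_k$. The vertices $\beta_j$ are chosen
symmetrically. \qed

\begin{lemma}\label{red}
Let $H$ be min-orderable, and let $2\le k\le w(H)$. If MinHOM($H$) has
a $\gamma$-approximation algorithm, then so does hypergraph labeling
with $k$ colors.
\end{lemma}
\pf Take the vertices given by Lemma \ref{sep}. For $i\in[k-1]$ put
$$Q_i=\{\alpha_1,\ldots,\alpha_i,\beta_{i+1},\ldots,\beta_k\}.$$
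Then $Q_i\subseteq N(z)$, and every $p_j$ has a neighbor in $Q_i$.
Also, for each $q\in Q_i$, the set $I(q)$ is contained in $[i]$ or is
disjoint from $[i]$. So $p_j$ and $p_{j'}$ have no common neighbor in
$Q_i$ when $j\le i<j'$.

Given $(X,{\cal E})$ and the lists, construct a graph $G$ as follows.
Start with the vertex set $X\cup{\cal E}$. For each $e\in\cal E$, each
$x\in e$ and each $i\in[k-1]$, add a vertex $g(x,e,i)$ adjacent to $x$
and $e$. The finite costs are these.
\begin{itemize}
\item A vertex $x\in X$ has cost $0$ on the vertices $p_j$ with $j\in
L(x)$.
\item A vertex $e\in\cal E$ has cost $0$ on $p_1,\ldots,p_k$ and cost
$1$ on $z$.
\item A vertex $g(x,e,i)$ has cost $0$ on $Q_i$.
\end{itemize}

Consider a coloring from the lists. Send each vertex of color $j$, and
each monochromatic hyperedge of color $j$, to $p_j$. Send all other
hyperedges to $z$. Send $g(x,e,i)$ to a neighbor in $Q_i$ of the image
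of $x$. This neighbor is also adjacent to the image of $e$, which is
either $z$ or the image of $x$. We obtain a homomorphism whose cost is
the number of non-monochromatic hyperedges.

Conversely, let $f$ be a homomorphism of finite cost, and give $x$ the
color $j$ if $f(x)=p_j$. Suppose that $x\in e$, $f(x)=p_j$ and
$f(e)=p_{j'}$. If $j\ne j'$, then for $i=\min\{j,j'\}$ the image of
$g(x,e,i)$ is a common neighbor of $p_j$ and $p_{j'}$ in $Q_i$, which
is impossible. So every non-monochromatic hyperedge is sent to $z$,
and their number is at most the cost of $f$. \qed

\medskip

Theorem \ref{MVth} and Lemma \ref{red} with $k=w(H)$ give the next
corollary. For $w(H)\le2$ it is trivial.

\begin{corollary}\label{corNP}
Assume P$\neq$NP and the UGC. Then $\rho(H)\ge w(H)-1$ for every
min-orderable graph $H$.
\end{corollary}

\section{Dichotomy for Classes of Graphs}\label{classsec}

We define two bipartite graphs for each $k\ge2$. In both, one partite
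set is $\{z,p_1,\ldots,p_k\}$, and $z$ is adjacent to all of the other
partite set.
\begin{itemize}
\item In the {\em spider} $S_k$, the other partite set is
$\{q_1,\ldots,q_k\}$, and $p_j$ is adjacent to $q_i$ if and only if
$j=i$. Thus $S_3$ is the bipartite claw of \cite{GHRY,GRY}.
\item In the {\em double ladder} $L_k$, the other partite set is
$\{q_i,q_i':\ i\in[k-1]\}$. The vertex $p_j$ is adjacent to $q_i$ if
and only if $j\le i$, and to $q'_i$ if and only if $j>i$.
\end{itemize}

The following theorem answers the question of \cite{RRS} for graphs.

\begin{theorem}\label{classes}
Assume P$\neq$NP and the UGC. For a class $\cal H$ of graphs, the
following are equivalent.

(i) There is a constant $\gamma$ such that MinHOM($H$) has a
$\gamma$-approximation algorithm for every $H\in\cal H$.

(ii) The graphs in $\cal H$ are min-orderable and have bounded local
width.

(iii) The graphs in $\cal H$ are min-orderable, and there is a $k$
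such that no graph $H\times K_2$ with $H\in\cal H$ has an induced
$S_k$ or $L_k$.
\end{theorem}
\pf Theorem \ref{mainth} shows that (i) and (ii) are equivalent. An
induced $S_k$ or $L_k$ in $H\times K_2$ gives $w(H)\ge k$, so (ii)
implies (iii).

For the converse, fix $k$. By Ramsey's theorem, there is an $n$ such
that every $3$-coloring of the pairs from $[n]$ has a monochromatic
set of size $k$. Let $H$ be min-orderable with $w(H)\ge n$, and apply
Lemma \ref{sep} with $n$ in place of $k$. Color a pair $i<j$ red if
$i\notin I(\alpha_j)$. Otherwise color it blue if $j\notin
I(\beta_i)$, and green if $j\in I(\beta_i)$. Let
$J=\{j_1<\cdots<j_k\}$ be monochromatic.

In one partite set of $H\times K_2$, take the copies of $z$ and of
$p_j$, $j\in J$. If $J$ is red, these vertices induce $S_k$ together
with the copies of $\alpha_j$, $j\in J$, in the other partite set. If
$J$ is blue, the same holds with $\beta_j$. If $J$ is green, we obtain
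$L_k$ by taking $q_i=\alpha_{j_i}$ and $q_i'=\beta_{j_{i+1}}$. So
(iii) implies (ii). \qed

\section{Semicomplete Bipartite Digraphs}\label{sbdsec}

A bipartite digraph is {\em semicomplete} if every two opposite
vertices are joined by an arc in at least one direction. Two families
of these digraphs are central to the dichotomy of \cite{GRY}. In the
first, all arcs in one direction are present. As observed in
\cite{GRY}, the problem is then the same as for the bipartite graph
formed by the arcs in the other direction, so Theorem \ref{mainth}
applies. In the second, the out-neighborhoods of the vertices in each
partite set are linearly ordered by inclusion. We call these digraphs
{\em nested}, and we determine their thresholds exactly.

Let $d(H)$ be the largest $d\ge0$ for which there are parallel
vertices $z,p_1,\ldots,p_d$ with
\begin{equation}\label{chains}
\begin{array}{c}
N^+(z)\supsetneq N^+(p_1)\supsetneq\cdots\supsetneq N^+(p_d),\\[2pt]
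N^-(p_1)\subsetneq\cdots\subsetneq N^-(p_d)\subsetneq N^-(z).
\end{array}
\end{equation}
The lower bound comes from a theorem of Svensson.

\begin{theorem}\label{Svth}\cite{Sv}
Assume the UGC, and let $k\ge2$ and $\varepsilon>0$. It is NP-hard to
approximate within $k-\varepsilon$ the least number of vertices of an
acyclic digraph that meet all its directed paths on $k$ vertices.
\end{theorem}

\begin{theorem}\label{sbd}
Let $H$ be a nested semicomplete bipartite digraph. Then MinHOM($H$)
has a $(d(H)+1)$-approximation algorithm. Assuming P$\neq$NP and the
UGC, we have $\rho(H)=d(H)+1$.
\end{theorem}
\pf Put $l(u)=|V(H)|-|N^+(u)|$, which is positive. Let $r(v)$ be the
largest value of $l$ on $N^-(v)$, or $0$ if $N^-(v)$ is empty. If
$u\to v$, then $l(u)\le r(v)$. Conversely, let $u,v$ be opposite and
$l(u)\le r(v)$. Then $v$ has an in-neighbor $u'$ with $l(u')\ge l(u)$.
As $H$ is nested, $N^+(u')\subseteq N^+(u)$, and so $u\to v$. Thus
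$(l,r)$ is a model. For parallel $u,u'$, we have $l(u)<l(u')$ exactly
when $N^+(u)\supsetneq N^+(u')$, and $r(u)<r(u')$ exactly when
$N^-(u)\subsetneq N^-(u')$. So the depth is $d(H)+1$, and Theorem
\ref{cut} gives the algorithm.

For the lower bound, we may assume $d=d(H)\ge1$. Take vertices as in
(\ref{chains}), and write $p_0=p_{d+1}=z$. For $i\in[d]$ choose
$$q_i\in N^+(p_{i-1})\setminus N^+(p_i),\qquad q_i'\in
N^-(p_{i+1})\setminus N^-(p_i).$$
Since $H$ is semicomplete, we have
\begin{equation}\label{paths}
p_{i-1}\to q_i\to p_i\quad\mbox{and}\quad p_i\to q_i'\to p_{i+1}.
\end{equation}
Put $Q_i=\{q_1,\ldots,q_i,q_i',\ldots,q_d'\}$.

Let $D$ be an acyclic digraph. Replace each arc $xy$ by $d$ paths
$x\to g(x,y,i)\to y$, $i\in[d]$. Each vertex of $D$ has cost $0$ on
$p_1,\ldots,p_d$ and cost $1$ on $z$. Each $g(x,y,i)$ has cost $0$ on
$Q_i$. All other costs are infinite.

Let $f$ be a homomorphism of finite cost, and let $xy$ be an arc of
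$D$ with $f(x)=p_i$, $i\in[d]$. By (\ref{chains}), none of
$q_1,\ldots,q_i$ is in $N^+(p_i)$. So $g(x,y,i)$ is sent to some
$q_j'$ with $j\ge i$. By (\ref{chains}) again,
$f(y)\notin\{p_1,\ldots,p_i\}$. Hence the indices of the images
strictly increase along any path of $D$ that avoids $f^{-1}(z)$. It
follows that the vertices of $D$ sent to $z$ meet every path on $d+1$
vertices. Their number is the cost of $f$.

Conversely, let $Z\subseteq V(D)$ meet every path on $d+1$ vertices.
Send $Z$ to $z$. Send $x\notin Z$ to $p_{j(x)}$, where $j(x)\in[d]$ is
the number of vertices on a longest path of $D-Z$ ending in $x$. Put
$j(x)=0$ for $x\in Z$. Consider an arc $xy$ of $D$, and let $j=j(x)$.
The image of $x$ is $p_j$, and the in-neighborhood of the image of $y$
contains $N^-(p_{j+1})$. By (\ref{paths}), we may send $g(x,y,i)$ to
$q_{j+1}$ if $j<i$, and to $q_j'$ if $j\ge i$. In both cases the image
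is in $Q_i$. This gives a homomorphism of cost $|Z|$.

The reduction preserves approximation ratios, so Theorem \ref{Svth}
with $k=d+1$ completes the proof. \qed

\section{Further Research}\label{frsec}

We have not found the exact threshold of every min-orderable graph.
The bipartite net and the bipartite tent of \cite{GHRY,GRY} are
natural first cases. Both have local width $2$, and both have
threshold greater than $1$ by \cite{HMNR}. So the formula of Theorem
\ref{mainth}(iii) does not hold for all bipartite graphs. It would be
interesting to know whether $\rho(H)\le w(H)$ for every min-orderable
bipartite graph $H$.

The question of \cite{RRS} was posed for digraphs, and we do not
settle it in that generality. A digraph constrains a vertex separately
through its in-neighbors and its out-neighbors, so two numbers per
vertex need not suffice to describe it. The semicomplete bipartite
digraphs outside the two families of Section \ref{sbdsec} are a
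natural class to consider next.

\end{document}
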